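\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\dr}{d^{\mathrm r}}
\newcommand{\db}{d^{\mathrm b}}

\title{A short proof of the monochromatic path cover conjecture of Erd\H{o}s--Gy\'arf\'as}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1995 conjecture of Erd\H{o}s and Gy\'arf\'as, settled for large $n$ by
Pokrovskiy, Versteegen and Williams and for all $n$ by Chen and Chen, asserts
that $\sqrt n$ paths of a single color suffice to cover the vertices of any
red--blue edge-colored $K_n$. We give a short, self-contained proof for all
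$n$. A degree-sum argument, applied to both colors at once, reduces the problem
to colorings in which the vertices are ordered and the color of each edge
depends only on its earlier end. For these colorings the paths can be written
down explicitly.
\end{abstract}

\medskip

{\bf Keywords:} Edge-colored complete graph, monochromatic path cover,
degree-sum closure, threshold graph

\section{Introduction}

A path in an edge-colored graph is \emph{monochromatic} if it uses only one
color. The study of covers by such paths goes back to the following observation
from 1967.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as~\cite{GG}]
In any red--blue edge-coloring of $K_n$, some two monochromatic paths together
contain all the vertices.
\end{theorem}

Here one path may be red and the other blue. Erd\H{o}s and Gy\'arf\'as asked how
many paths are needed if they must share a color. They proved one bound and
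proposed a better one.

\begin{theorem}[Erd\H{o}s and Gy\'arf\'as~\cite{EG}]
Any red--blue edge-colored $K_n$ has a red path cover or a blue path cover of
size at most $2\sqrt n$.
\end{theorem}

\begin{conjecture}[Erd\H{o}s and Gy\'arf\'as~\cite{EG}]
\label{conj:EG}
Any red--blue edge-colored $K_n$ has a red path cover or a blue path cover of
size at most $\sqrt n$.
\end{conjecture}

The conjecture was first established for large complete graphs.

\begin{theorem}[Pokrovskiy, Versteegen and Williams~\cite{PVW}]
Conjecture~\ref{conj:EG} holds whenever $n>20^{40}$.
\end{theorem}

Chen and Chen then removed the restriction on $n$. The purpose of this paper is
to give a much shorter proof of their theorem.

\begin{theorem}[Chen and Chen~\cite{CC}]
\label{thm:main}
Let $n\ge1$. Any red--blue edge-colored $K_n$ has a red path cover or a blue
path cover of size at most $\sqrt n$.
\end{theorem}

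The proofs in \cite{PVW} and \cite{CC} are inductive. They bound the overlap of
a red and a blue path, analyze the edges leaving a longest monochromatic path,
and finish with covering lemmas for bipartite graphs. The proof in \cite{CC}
also needs an auxiliary hypergraph and a separate treatment of $n\le15$. Liu,
Teodomiro and Yang~\cite{LTY} have since adapted this scheme to obtain covers by
$\lceil\sqrt n\rceil$ cycles of one color. For the wider subject, see the
survey~\cite{Gy}.

Our proof uses no induction on $n$, no longest path and no Ramsey theorem, and
it treats all $n$ alike. The starting point is that the red and blue degrees of
any two vertices add up to $2(n-1)$, so the pair has degree sum at least $n-1$
in one of the colors. By the closure principle of Bondy and
Chv\'atal~\cite{BC}, the pair may then be used as an edge of that color. We
recolor all pairs in this way. The new color classes are threshold graphs in the
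sense of Chv\'atal and Hammer~\cite{CH}, and can be covered by alternating paths
much like those in \cite{EG,PVW}. The closure lemma is known. Our contribution
is to apply it to both colors simultaneously and to solve the problem that
remains.

We use the following notation. For a graph $H$, the degree of a vertex $v$ is
$d_H(v)$. In a red--blue edge-colored $K_n$, the numbers of red and of blue
edges at $v$ are $\dr(v)$ and $\db(v)$, so that $\dr(v)+\db(v)=n-1$. A single
vertex counts as a path of either color. A \emph{red path cover} is a family of
red paths, not necessarily disjoint, whose union contains every vertex; its
\emph{size} is the number of paths. Blue path covers are defined in the same
way.

\section{Preliminaries}

We need only one known fact, a path version of the Bondy--Chv\'atal closure
lemma~\cite{BC}. In the form below it is Lemma~1 of Li and Zhang~\cite{LZ}. To
keep the paper self-contained we include their proof, which is the exchange
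argument of Ore~\cite{Ore}.

Let $H$ be a graph on $n$ vertices. A sequence of distinct vertices of $H$ is
\emph{admissible} if any two consecutive terms $u,v$ are adjacent or satisfy
$d_H(u)+d_H(v)\ge n-1$.

\begin{lemma}[Li and Zhang~\cite{LZ}]
\label{lem:closure}
For every admissible sequence, some path of $H$ contains all its vertices.
\end{lemma}

\begin{proof}
Call two consecutive nonadjacent terms a \emph{gap}. Among the admissible
sequences containing all the given vertices, let $P=x_1\cdots x_\ell$ have the
fewest gaps. Suppose that $x_ix_{i+1}$ is a gap. Its ends have no common
neighbor outside $P$, since we could insert such a vertex between them. They
therefore send at most $n-\ell$ edges out of $P$, and the sets
\[
 A=\{j: x_ix_j\in E(H)\}\quad\text{and}\quad
 B=\{j: x_{i+1}x_{j+1}\in E(H)\}
\]
satisfy $|A|+|B|\ge\ell-1$. If $\ell\in A$, reverse the segment
$x_{i+1}\cdots x_\ell$. If $0\in B$, reverse the segment $x_1\cdots x_i$.
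Otherwise $A$ and $B$ both lie in the $(\ell-2)$-element set
$\{1,\dots,\ell-1\}\setminus\{i\}$, so there is some $j\in A\cap B$. Reversing
the segment between the pairs $x_ix_{i+1}$ and $x_jx_{j+1}$ then replaces these
pairs by the edges $x_ix_j$ and $x_{i+1}x_{j+1}$. In each case we obtain an
admissible sequence on the same vertices with fewer gaps, a contradiction. Hence
$P$ is a path.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\chi$ be a red--blue edge-coloring of $K_n$, with vertex set $V$. Order the
vertices as $v_1,\dots,v_n$ so that $\max\{\dr(v_i),\db(v_i)\}$ is
nonincreasing in $i$. Call a vertex $v$ \emph{red} if $\dr(v)\ge\db(v)$, and
\emph{blue} otherwise. Define a new edge-coloring $\chi^*$ by the rule
\begin{center}
\emph{every edge receives the color of its earlier end.}
\end{center}
The degrees $\dr$ and $\db$ always refer to $\chi$. Our first lemma shows that
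it suffices to find the cover in $\chi^*$.

\begin{lemma}
\label{lem:transfer}
The vertices of any monochromatic path of $\chi^*$ lie on a path of the same
color in $\chi$.
\end{lemma}

\begin{proof}
Let $uv$ be red in $\chi^*$, where $u$ precedes $v$. Then $u$ is red, so
\[
 \dr(u)=\max\{\dr(u),\db(u)\}\ge\max\{\dr(v),\db(v)\}\ge\db(v)=n-1-\dr(v).
\]
Thus every red path of $\chi^*$ is an admissible sequence in the red graph of
$\chi$, and Lemma~\ref{lem:closure} applies. The argument for blue is the same.
\end{proof}

From now on, all edges and paths are colored by $\chi^*$. The second lemma
constructs the paths we need.

\begin{lemma}
\label{lem:zigzag}
Let $h,m\ge1$, let $Y=\{y_1,\dots,y_m\}$ be a set of $m$ vertices of the same
color, and let $X\subseteq V\setminus Y$ satisfy $|X|\le h(m+1)$. Suppose that,
for each $j$, at most $h(j-1)$ vertices of $X$ precede $y_j$. Then $h$ paths of
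that color cover $X\cup Y$.
\end{lemma}

\begin{proof}
List the vertices of $X$ in order as $x_1,x_2,\dots$. For $1\le i\le h$, take
the sequence
\[
 x_i\;y_1\;x_{h+i}\;y_2\;x_{2h+i}\;\cdots\;y_m\;x_{mh+i},
\]
omitting every $x_t$ with $t>|X|$. These $h$ sequences cover $X\cup Y$. By
hypothesis, $y_j$ precedes every $x_t$ with $t>h(j-1)$, and in particular it
precedes $x_{(j-1)h+i}$ and $x_{jh+i}$ whenever they exist. So the earlier end
of each edge used lies in $Y$, and the edge has the color of $Y$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Put $c=\lfloor\sqrt n\rfloor$, so that
$n\le c^2+2c$. Both lemmas are symmetric in the colors, so we may assume that
$v_1$ is red. Let $y_1=v_1,y_2,\dots$ be the red vertices, in order. There are
three cases.

\medskip
\noindent{\bf Case 1.} \emph{There are fewer than $c$ red vertices.}
\medskip

The blue vertices, if there are any, form a blue path. Adding the red vertices
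as one-vertex paths gives a blue path cover of size at most $c$.

\medskip
\noindent{\bf Case 2.} \emph{There are at least $c$ red vertices, and for each
$j\le c$ at most $c(j-1)$ blue vertices precede $y_j$.}
\medskip

Let $Y=\{y_1,\dots,y_c\}$ and $X=V\setminus Y$. Then $|X|\le c(c+1)$, and any
vertex of $X$ that precedes a vertex of $Y$ is blue. Lemma~\ref{lem:zigzag} with
$h=m=c$ gives a red path cover of size at most $c$.

\medskip
\noindent{\bf Case 3.} \emph{There are at least $c$ red vertices, and for some
$0\le k\le c-1$ at least $ck+1$ blue vertices precede $y_{k+1}$.}
\medskip

Since $y_1=v_1$, we have $k\ge1$. Let $Z$ consist of the first $ck+1$ blue
vertices, and let $X=V\setminus(Z\cup\{y_1,\dots,y_k\})$. All of $Z$ precedes
$y_{k+1}$, so no vertex of $X$ precedes a vertex of $Z$. Moreover,
\begin{align*}
 |X|&\le c^2+2c-(ck+1)-k\\
    &=(c-k)(ck+2)-(k-1)\bigl(c(c-k)-1\bigr)\;\le\;(c-k)(ck+2).
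\end{align*}
By Lemma~\ref{lem:zigzag} with $h=c-k$ and $m=ck+1$, the set $X\cup Z$ is
covered by $c-k$ blue paths. Adding $y_1,\dots,y_k$ as one-vertex paths gives a
blue path cover of size at most $c$.

\medskip
In every case $\chi^*$ has a red or a blue path cover of size at most $c$. By
Lemma~\ref{lem:transfer}, so does $\chi$. This proves
Theorem~\ref{thm:main}.\hfill$\square$

\begin{remark}
The same two lemmas give a stronger, unbalanced statement: \emph{if $a,b$ are
positive integers and $n<(a+1)(b+1)$, then there is a red path cover of size at
most $a$ or a blue path cover of size at most $b$.}

Exchanging the colors together with $a$ and $b$ if necessary, assume again that
$v_1$ is red. Case~1 goes through with $b$ in place of $c$. Case~2 goes through
with $h=a$ and $m=b$, because $n-b\le a(b+1)$. So we may suppose that at least
$ak+1$ blue vertices precede $y_{k+1}$ for some $1\le k\le b-1$. If there are
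fewer than $2a$ blue vertices, then one red path consists of a blue vertex
followed by $y_1,y_2,\dots$, and at most $a-1$ red paths of the form $xy_1x'$ or
$xy_1$ cover the other blue vertices. Otherwise the set
$X=\{y_{k+1},y_{k+2},\dots\}$ satisfies
\[
 |X|\le n-2a-k\le a(b-1)+(b-k)\le(b-k)(ak+1).
\]
As no vertex of $X$ precedes any of the first $ak+1$ blue vertices,
Lemma~\ref{lem:zigzag} applies with $h=b-k$ and with $Y$ the set of all blue
vertices, listed in order. Adding $y_1,\dots,y_k$ as one-vertex paths gives a
blue path cover of size at most $b$.

The bound on $n$ is best possible for all $a$ and $b$, by the construction
described in \cite{PVW} for $a=b$. For $n=(a+1)(b+1)$, color a clique on $n-b$
vertices blue and all other edges red. A blue path cover then needs $b+1$ paths.
A red path contains at most $b+1$ of the $a(b+1)+1$ clique vertices, so a red
path cover needs at least $a+1$ paths.
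\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BC}
J.~A.~Bondy, V.~Chv\'atal,
A method in graph theory,
Discrete Math. \textbf{15} (1976) 111--135.

\bibitem{CC}
H.~Chen, Y.~Chen,
On monochromatic path covers conjecture of Erd\H{o}s--Gy\'arf\'as,
arXiv preprint, July 2026.

\bibitem{CH}
V.~Chv\'atal, P.~L.~Hammer,
Aggregation of inequalities in integer programming,
Ann. Discrete Math. \textbf{1} (1977) 145--162.

\bibitem{EG}
P.~Erd\H{o}s, A.~Gy\'arf\'as,
Vertex covering with monochromatic paths,
Math. Pannon. \textbf{6} (1995) 7--10.

\bibitem{GG}
L.~Gerencs\'er, A.~Gy\'arf\'as,
On Ramsey-type problems,
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967) 167--170.

\bibitem{Gy}
A.~Gy\'arf\'as,
Vertex covers by monochromatic pieces---a survey of results and problems,
Discrete Math. \textbf{339} (2016) 1970--1977.

\bibitem{LZ}
B.~Li, S.~Zhang,
On traceability of claw-$o_{-1}$-heavy graphs,
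arXiv:1303.0991 (2013).

\bibitem{LTY}
X.-C.~Liu, J.~Teodomiro, X.~Yang,
Sharp same-color cycle covers in two-colored complete graphs,
arXiv:2608.27331 (2026).

\bibitem{Ore}
O.~Ore,
Note on Hamilton circuits,
Amer. Math. Monthly \textbf{67} (1960) 55.

\bibitem{PVW}
A.~Pokrovskiy, L.~Versteegen, E.~Williams,
A proof of a conjecture of Erd\H{o}s and Gy\'arf\'as on monochromatic path
covers,
J. Combin. Theory Ser. B \textbf{176} (2026) 551--560.

\end{thebibliography}
\end{document}
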